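\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{label={\rm(\arabic*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Inn}{\mathsf{Inn}}
\newcommand{\Out}{\mathsf{Out}}
\renewcommand{\le}{\leqslant}
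\renewcommand{\ge}{\geqslant}

\title{Finite groups with few fusion classes of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for finite groups whose involutions form at most $k$ fusion classes, for arbitrary $k$.
The number of nonabelian composition factors, their Lie ranks and, in the solvable case, the $2$-length are bounded in terms of $k$.
A Sylow $2$-subgroup has a normal subgroup of bounded derived length with quotient of bounded rank.
Corresponding results hold for every prime.
As an application, if the elements of each order form at most $k$ fusion classes, then the solvable radical has bounded derived length.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{fusion classes} of a finite group $G$ are the orbits of $\Aut(G)$ on $G$.
For a prime $p$, let $k_p(G)$ be the number of fusion classes of elements of order $p$.
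It is at most the number of conjugacy classes of such elements.
We study the following problem.

\begin{problem}\label{prob}
Given a prime $p$ and a positive integer $k$, describe the finite groups $G$ with $k_p(G)\le k$.
\end{problem}

The case $k=1$ has been studied since the 1960s.
Shult~\cite{Sh} proved that a $p$-group with $k_p=1$ is homocyclic when $p$ is odd.
For $p=2$ there are also the generalized quaternion groups and Higman's Suzuki $2$-groups~\cite{Hi}.
Gross~\cite{Gr} conjectured that there are no others, and Li and Zhu~\cite{LZ} confirmed this.
By a result of Thompson~\cite{Th}, a solvable group with more than one involution has $2$-length $1$ if its involutions are conjugate.
Guo and Zhu~\cite{GZ} recently replaced conjugacy by fusion here, and showed that a nonsolvable group with $k_2(G)=1$ is almost quasisimple modulo $\bfO_{2'}(G)$.
Their paper also reports Li and Zeng's solution of Brauer's Problem~33, which concerns the Sylow $2$-subgroups of groups with one class of involutions.

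These results rely on transitivity, which forces every characteristic subgroup of order divisible by $p$ to contain all elements of order $p$.
For $k\ge2$ we know of no general structure theorem, even for $p$-groups or for conjugacy in place of fusion.
Our main result gives one for all $k$ and $p$.
The \textit{rank} of a group is the least $r$ such that every subgroup is generated by $r$ elements.

\begin{theorem}\label{thm:main}
For every $k$ there is a constant $c=c(k)$ with the following property.
Let $p$ be a prime and let $G$ be a finite group with $k_p(G)\le k$.
Put $\overline G=G/\bfO_{p'}(G)$ and $P=\bfO_p(\overline G)$.
\begin{enumerate}
\item $P$ has a characteristic subgroup of derived length at most $c$ with quotient of rank at most $c$. If $p>c$, then $P$ has derived length at most $c$.
\item $\overline G/P$ has a subnormal series of length at most $c$ whose factors are abelian or simple.
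\end{enumerate}
In particular, $G$ has at most $c$ nonabelian composition factors of order divisible by $p$, and if $G$ is $p$-solvable, then its $p$-length is bounded in terms of $k$.
\end{theorem}

Our second result treats the analogue of Brauer's problem for $k$ classes.

\begin{theorem}\label{thm:sylow}
For every $k$ and every prime $p$ there is a constant $c'=c'(k,p)$ such that the following hold for each finite group $G$ with $k_p(G)\le k$.
\begin{enumerate}
\item Every nonabelian composition factor of $G/\bfO_{p'}(G)$ has order at most $c'$ or is of Lie type with Lie rank at most $c'$.
\item A Sylow $p$-subgroup of $G$ has a normal subgroup of derived length at most $c'$ with quotient of rank at most $c'$.
\end{enumerate}
\end{theorem}

Example~\ref{ex} shows that the quotient of bounded rank cannot be omitted.
It also shows that derived length cannot be replaced by nilpotency class, already for $2$-groups with three fusion classes of involutions.

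A further motivation comes from Zhang's \textit{AT-groups}~\cite{Zh}, in which elements of equal order are fused.
Let $\mathfrak d(G)$ be the number of fusion classes of $G$ minus the number of element orders.
Bors, Giudici and Praeger~\cite{BGP} bounded the index of the solvable radical in terms of $\mathfrak d(G)$.
Theorem~\ref{thm:main} allows us to control the radical itself.

\begin{theorem}\label{thm:AT}
Let $G$ be a finite group in which the elements of each prime power order form at most $k$ fusion classes.
Then the derived length of the solvable radical of $G$ is bounded in terms of $k$.
\end{theorem}

Thus, by~\cite{BGP}, both the index and the derived length of the radical are bounded in terms of $\mathfrak d(G)$.

The proof of Theorem~\ref{thm:main}\,(1) follows Higman and Shult in studying the eigenvalues of an automorphism on a Lie ring.
The main new steps are the construction of a substitute for their Singer cycle (Lemma~\ref{lem:torus}) and a nilpotency criterion which uses only the orders of its eigenvalues (Lemma~\ref{lem:lie}).
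We use the classification of finite simple groups, chiefly through a theorem of Liebeck, Macpherson and Tent~\cite{LMT}.
We do not obtain explicit constants.

\subsection*{Terminologies and notation}
Groups and modules are finite, apart from occasional matrix groups over infinite rings.
Unless other parameters are named, \textit{bounded} means bounded in terms of $k$ alone.
We write $\rmF(G)$ for the Fitting subgroup, $\rmE(G)$ for the product of the components, and $\gamma_i(G)$ and $\bfZ_i(G)$ for the terms of the lower and upper central series.
The group induced by $A$ on a module $M$ is $A^M$.
Put $\bfp=p$ for odd $p$, and $\bfp=4$ for $p=2$.

\section{Preliminaries}

We begin with some elementary observations.

\begin{lemma}\label{lem:pre}
\begin{enumerate}
\item If $N$ is characteristic in $G$, then $k_p(N)\le k_p(G)$. Also $k_p(G/\bfO_{p'}(G))\le k_p(G)$.
\item Let $W$ be an $\bbF_pA$-module with at most $k$ nonzero orbits. Then $W$ has composition length at most $k$, and each section of $W$ has at most $k$ nonzero orbits. If $O$ is an invariant spanning set containing $0$, then every vector is a sum of $k$ members of $O$, and so $|W|\le|O|^k$.
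\end{enumerate}
\end{lemma}
\begin{proof}
Only the last assertion needs comment. The invariant sets $\{0\},O,O+O,\dots$ increase strictly until they reach $W$.
\end{proof}

\begin{definition}
A group is \textit{$c$-tame} if it has a subnormal series with at most $c$ factors, each cyclic or simple, and none alternating of degree greater than $c$.
It is \textit{tame} if it is $c$-tame for a bounded $c$.
\end{definition}

Tameness passes to normal subgroups, quotients and extensions, and hence to subdirect products of boundedly many groups.
A tame abelian group has bounded rank.
If $S$ is nonabelian simple, then $\Out(S)$ has a subnormal series with an absolutely bounded number of cyclic factors, so all its subgroups are tame.

The next result follows from the theorem of Larsen and Pink~\cite[Theorem~0.2]{LP} by passing to the centralizer of the abelian normal subgroup which it provides.

\begin{theorem}\label{thm:LP}
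Let $\Gamma\le\GL_d(\overline{\bbF}_p)$ be finite with $\bfO_p(\Gamma)=1$.
Then $\Gamma$ has a normal subgroup of $d$-bounded index which is a central product of an abelian $p'$-group of rank at most $d$ and at most $d$ quasisimple groups of Lie type in characteristic $p$, of $d$-bounded Lie rank.
\end{theorem}

An irreducible group $H\le\GL(M)$ over $\bbF_p$ has \textit{diameter} at most $d$ if, for each nonzero orbit $O$, every vector is a sum of at most $d$ members of $O\cup-O$.
By Lemma~\ref{lem:pre}, the diameter is at most the number of nonzero orbits.
We need the affine case of~\cite[Theorem~1.1]{LMT} in the following form.

\begin{theorem}\label{thm:LMT}
For every $d$ there is $b$ with the following property.
If $H\le\GL(M)$ is irreducible of diameter at most $d$, then $H$ permutes the summands of a decomposition $M=M_1\oplus\dots\oplus M_s$ with $s\le b$, and the group $H_i$ induced on $M_i$ by its stabilizer satisfies one of the following.
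\begin{enumerate}
\item[\rm(I)] $M_i=\bbF_q^m$ and $H_i\le\GammaL_m(q)$, where $m\le b$.
\item[\rm(II)] $H_i$ has a quasisimple classical normal subgroup $E_i$ in characteristic $p$, and $M_i$ is a sum of at most $b$ copies of its natural module $\bbF_q^m$.
\end{enumerate}
\end{theorem}

Here $H_i$ is irreducible, so its normal subgroups have no nontrivial normal $p$-subgroup.
In case (II) we have $H_i\le\GammaL_{mb}(q)$ and $\bfC_{H_i}(E_i)\le\GL_b(q)$.

\begin{lemma}\label{lem:tame}
An irreducible linear group of bounded diameter is tame.
\end{lemma}
\begin{proof}
It suffices to show that each $H_i$ is tame.
In case (I), apply Theorem~\ref{thm:LP} to $H_i\cap\GL_m(q)$.
In case (II), apply it to $\bfC_{H_i}(E_i)$, and note that $H_i/E_i\bfC_{H_i}(E_i)$ embeds in $\Out(E_i)$.
\end{proof}

Part (1) below is due to Khukhro~\cite{Kh}, part (2) is the Lie algebra form of P.~Hall's criterion~\cite{Ch}, and part (3) is due to Alperin~\cite[III.12.1]{Hu}.

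\begin{theorem}\label{thm:known}
\begin{enumerate}
\item Let $J$ be a Lie ring graded by a finite cyclic group, with zero identity component. If each component commutes with all but at most $D$ components, then $J$ is solvable of $D$-bounded derived length.
\item If $J$ is a Lie algebra and $J'$ and $J/J''$ are nilpotent of class at most $a$, then $J$ is nilpotent of $a$-bounded class.
\item Let $B$ be maximal among the abelian normal subgroups of exponent dividing $\bfp$ in a $p$-group $P$. Then $B$ contains every element of $\bfC_P(B)$ of order dividing $\bfp$.
\end{enumerate}
\end{theorem}

A $p$-group is \textit{$p$-central} if its elements of order dividing $\bfp$ are central.
The following argument goes back to Thompson, see~\cite[III.12.2]{Hu}.

\begin{lemma}\label{lem:central}
Let $Q$ be $p$-central and $H\le Q$.
Then $\Omega_i(H)=\{x\in H:x^{p^i}=1\}$ is a subgroup, and $x\mapsto x^{p^{i-1}}$ maps $\Omega_i(H)/\Omega_{i-1}(H)$ isomorphically onto a subspace $W_i(H)$ of $\Omega_1(Q)$.
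These subspaces decrease with $i$.
If $N\trianglelefteqslant H$, then the images of the $\Omega_i(H)$ filter $H/N\Phi(H)$, and the $i$th factor is a quotient of
\begin{equation}\label{eq:layers}
W_i(H)/\bigl(W_{i+1}(H)+W_i(N)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $W=\Omega_1(Q)$, and choose $B/W$ in $Q/W$ as in Theorem~\ref{thm:known}\,(3).
Let $x\in B$, $g\in Q$ and $y=[x,g]$.
As $x^p$ is central,
\[x^p=(xy)^p=x^py^p[y,x]^{\binom p2},\qquad\text{where }[y,x]\in W.\]
If $p$ is odd, then $y^p=1$.
If $p=2$, then $y^4=1$, so $y$ is central and again $y^p=1$.
Thus $B/W$ is central, and $Q/W$ is $p$-central.
Moreover, $x\mapsto x^p$ is a homomorphism from $\Omega_2(Q)$ to $W$ with kernel $W$.
The first assertions follow by induction.
The last holds because $N\Phi(H)$ contains $\Omega_i(N)$ and all $p$th powers in $H$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $N\le Q$ be normal subgroups of a $p$-group $S$.
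Suppose that $N$ and $S/Q$ have derived length at most $a$, and that $Q/N$ has rank at most $r$.
Then $R=\bfC_S(Q/N)$ has derived length at most $2a+1$, and $S/R$ has $(p,r)$-bounded rank.
\end{lemma}
\begin{proof}
The first claim holds since $(R\cap Q)/N$ is abelian.
Let $B$ be a maximal abelian $S$-invariant subgroup of $U=Q/N$, so that $\bfC_U(B)=B$.
Then $S/\bfC_S(B)$ is a section of $\GL_r(\bbZ_p)$, which has finite rank.
Also $[U,\bfC_S(B)]\le B$, so taking commutators with $r$ generators of $U$ embeds $\bfC_S(B)/R$ in $B^r$.
\end{proof}

\section{Finite groups with few fusion classes of elements of order $p$}

\subsection{A reduction theorem}\

We first describe the part of the group which lies above $\bfO_p(G)$.

\begin{theorem}\label{thm:reduction}
Assume that $k_p(G)\le k$ and $\bfO_{p'}(G)=1$.
\begin{enumerate}
\item $G/\bfO_p(G)$ has a subnormal series of bounded length whose factors are abelian or simple.
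\item Each abelian chief factor of $G$ of order prime to $p$ has bounded rank.
\item Each alternating composition factor of $G/\rmE(G)$ has bounded degree.
\end{enumerate}
\end{theorem}

The main step is the next lemma, which starts from the minimal subgroup argument of Hall and Higman~\cite{HH}.
The case $p=2$ needs extra work, because a nontrivial automorphism of odd order may fix every involution.

\begin{lemma}\label{lem:aut}
Let $P$ be a $p$-group, and suppose that $\Inn(P)\le A\le\Aut(P)$ has at most $k$ orbits on the elements of order $p$.
Then $A/\bfO_p(A)$ has a subnormal series of bounded length whose factors are abelian or simple.
The abelian chief $p'$-factors of $A$ have bounded rank, and its alternating composition factors have bounded degree.
\end{lemma}
\begin{proof}
Fix an $A$-chief series $P=P_0>P_1>\cdots$.
Call a module \textit{marked} if it is isomorphic to some $P_i/P_{i+1}$ for which $P_i\setminus P_{i+1}$ contains an element of order $p$.
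There are at most $k$ marked modules up to isomorphism.

Let $K$ be the kernel of $A$ on all elementary abelian $A$-invariant subgroups of $P$, and let $K_1$ be its kernel on all their composition factors.
These factors are marked and have at most $k$ nonzero orbits.
So $A/K_1$ is tame by Lemma~\ref{lem:tame}, and $K_1/K$ is a $p$-group of class at most $k$.

Let $1\ne L\le K$ be a normal subgroup of $A$ generated by $p'$-elements.
Choose a minimal $A$-invariant subgroup $Y\le P$ not centralized by $L$.
Then $Y=[Y,L]$, and $Z=\bfC_Y(L)$ is the unique maximal $A$-invariant proper subgroup of $Y$.
By the three subgroups lemma, $Z\le\bfZ(Y)$.
We call the modules $M=Y/Z$ arising in this way \textit{special}.
If $i$ is maximal with $Y\le P_i$, then $Y\cap P_{i+1}=Z$.
Hence $M$ is marked whenever $Y\setminus Z$ contains an element of order $p$.

We claim that $K^M$ is tame for each special $M$, and is metabelian if $M$ is not marked.
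Note that $Y'$ is elementary abelian.
If $p$ is odd, then $y\mapsto y^p$ is an $L$-homomorphism from $Y=[Y,L]$ to $Z$, so it is trivial.
Then $M$ is marked and has at most $k$ nonzero orbits, and the claim follows from Lemma~\ref{lem:tame}.

Let $p=2$.
The same argument modulo $Y'$ shows that all squares in $Y$ lie in $Y'$.
Thus squaring induces an $A$-equivariant quadratic map
\[\sigma:M\longrightarrow W=Y'Z^2/Z^2,\]
whose values span $W$.
As a quotient of $Y'$, the module $W$ has at most $k$ nonzero orbits and is centralized by $K$.
A nonzero vector $v$ with $\sigma(v)=0$ lifts to an involution, so these vectors form at most $k$ orbits.

\smallskip
\noindent\textbf{Step 1.} The number $s$ of homogeneous $K$-components of $M$ is bounded.

The components $M_1,\dots,M_s$ are permuted transitively by $A$.
The values of $\sigma$ on the subspaces $M_i+M_j$ form an invariant spanning set of $W$.
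Hence $\dim W\le2k(\log_2s+\dim M_1)$ by Lemma~\ref{lem:pre}.
Put $u=\lfloor4k(\log_2s+1)\rfloor+1$.
By the Chevalley--Warning theorem, $\sigma$ has a nontrivial zero in the sum of any $u$ components.

Two components are orthogonal for the polar map of $\sigma$ unless they are dual.
So at least $s/2$ components are pairwise orthogonal.
In their sum we find $\lfloor s/2u\rfloor$ nontrivial zeros of $\sigma$ with disjoint supports.
The partial sums of these vectors are zeros of $\sigma$ whose supports have different sizes.
Thus $\lfloor s/2u\rfloor\le k$, which bounds $s$.

\smallskip
\noindent\textbf{Step 2.} $K^V$ is tame for each irreducible $K$-submodule $V$ of $M$.

The module $V$ is nontrivial.
Let $F$ be its endomorphism field, and let $\Sigma$ be the set of common zeros of the $K$-invariant quadratic forms $V\to\bbF_2$.
Then $\sigma$ vanishes on $\Sigma$.
If a nonzero invariant form exists, then the invariant forms are the traces of the scalar multiples of one nondegenerate quadratic or Hermitian form $\mathsf q$ over $F$.
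So either $\Sigma=V$, or $\Sigma$ is the set of singular vectors of $\mathsf q$.

Let $H\le\GL(V)$ be generated by $F^\times$ and the group induced by $\bfN_A(V)$.
An element of $A$ which maps a nonzero vector of $V$ into $V$ normalizes $V$.
Hence $H$ has at most $k+1$ orbits on $\Sigma$.

Let $O$ be a nonzero $H$-orbit, and let $\ell(v)$ be the least number of members of $O$ with sum $v$.
If $\Sigma\ne V$, then one or two members of $O$ span a nondegenerate $F$-subspace $\Pi$.
The form $\mathsf q$ takes all its values on $\Pi$, and $V=\Pi\oplus\Pi^\perp$.
Hence every coset of $\Pi$ meets $\Sigma$.
In either case, each value of $\ell$ is within $2$ of one of its at most $k+1$ values on $\Sigma$.
As the values of $\ell$ are consecutive integers, $H$ has diameter at most $5(k+1)$.
So $H$ and its normal subgroup $K^V$ are tame.

\smallskip
By these steps, $K^M$ is a subdirect product of boundedly many tame groups $K^V$.
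If $M$ is not marked, then $\Sigma=\{0\}$.
In that case $K^V$ lies in $\mathrm O_2^-(F)$ or in a one-dimensional unitary group, so it is metabelian.
This proves the claim.

Let $K_2$ be the kernel of $K$ on the marked special modules, and $K_3$ its kernel on all special modules.
Then $K/K_2$ is tame and $K_2/K_3$ is metabelian.
Also $K_3$ is a $p$-group, since otherwise its $p'$-elements would generate a subgroup $L$ acting nontrivially on a special module.
Finally, every $A$-chief factor of $K/K_3$ occurs in some $K^M$.
The lemma follows.
\end{proof}

\begin{lemma}\label{lem:comp}
If $k_p(G)\le k$ and $\bfO_{p'}(G)=1$, then $G$ has boundedly many components.
\end{lemma}
\begin{proof}
The components $E_1,\dots,E_s$ have order divisible by $p$, so they are not $p$-nilpotent.
By It\^o's theorem~\cite[IV.5.5]{Hu}, $E_i$ has a noncentral element $x_i$ of order dividing $\bfp$.
We may assume that $x_i^p$ is central in $E_i$.
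For a set $J$ of indices, $x_J=\prod_{i\in J}x_i$ fails to centralize exactly $|J|$ components.
If $p$ is odd, this gives $s\le k$.

Let $p=2$.
By the list of Schur multipliers, $\bfZ(E_i)$ has at most three involutions.
These involutions, for all $i$, generate a characteristic subgroup of order at most $(3s+1)^k$, by Lemma~\ref{lem:pre}.
So any $u=\lfloor k\log_2(3s+1)\rfloor+1$ indices contain a nonempty set $J$ with $x_J^2=1$.
Taking unions of disjoint such sets gives $\lfloor s/u\rfloor\le k$, which bounds $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $P=\bfO_p(G)$, $E=\rmE(G)$ and $C=\bfC_G(E)$, and let $A$ be the group induced on $P$ by $\Aut(G)$.
Then $\bfC_C(P)\le P=\bfO_p(C)$, so $C/P$ is isomorphic to a normal subgroup of $A/\bfO_p(A)$.
Lemma~\ref{lem:aut} deals with this section.
By Lemma~\ref{lem:comp}, $CE/C$ is a product of boundedly many simple groups.
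Finally, $G/CE$ embeds in the outer automorphism group of this product, so it is tame.
\end{proof}

\subsection{Groups of prime power order}\

The aim of this subsection is the following theorem.

\begin{theorem}\label{thm:pgroup}
Let $P$ be a $p$-group with $k_p(P)\le k$, and let $Q=\gamma_{4k}(P)$.
Then $P$ has a characteristic subgroup $N\le Q$ of bounded derived length such that $Q/N$ has bounded rank.
If $N\ne Q$, then $p$ is bounded.
\end{theorem}

We first construct the automorphism which takes the place of a Singer cycle.
In the next lemma $k$ is fixed, while all other data, including $p$, depend on a suppressed index tending to infinity.

\begin{lemma}\label{lem:torus}
Consider a sequence of $\bbF_pA$-modules $M$ with $\mu=|M|\to\infty$.
Suppose that $M$ is a direct sum of at most $k$ irreducible modules, each with at most $k$ nonzero orbits.
Then there are a constant $\eta>0$ and, along a subsequence, $p'$-elements $t\in A$ such that $|\bfC_M(t)|=\mu^{o(1)}$ and every eigenvalue of $t$ other than $1$ has order at least $\mu^\eta$.
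\end{lemma}
\begin{proof}
Call a quantity \textit{small} if it is $\mu^{o(1)}$, and \textit{large} if it is at least $\mu^\varepsilon$ for a constant $\varepsilon>0$.
We pass to subsequences freely, so each quantity considered is small or large.
In this proof, bounded means bounded along the sequence.

It suffices to find $g\in A$ and a $g$-invariant decomposition $M=M'\oplus M''$ such that $|M''|$ is small and all eigenvalues of $g$ on $M'$ have large order.
Indeed, the $p'$-part of $g$ has order at most $|M''|$ on $M''$, and raising it to this order gives $t$.

Decompose the irreducible summands by Theorem~\ref{thm:LMT}, and replace $A$ by the normal subgroup of bounded index fixing all the resulting summands $M_i$.
The summands of small order go into $M''$ and are ignored from now on.
Each remaining summand is either of type (I) with bounded $m$, or of type (II) with $m\to\infty$.

Let $A_1$ consist of the elements which act $\bbF_q$-linearly on each summand of type (I) and induce an inner automorphism of $E_i$ for each summand of type (II).
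Then $A/A_1$ is solvable of order $(\log\mu)^{O(1)}$.
In particular, $A_1$ induces all inner automorphisms of each $E_i$.

\smallskip
\noindent\textbf{Step 1.} The group $\Gamma$ induced by $A_1$ on the summands of type (I) contains an element $x$ all of whose eigenvalues have large order.

We have $\Gamma\le\GL_d(\overline{\bbF}_p)$ with $d$ bounded, and $\bfO_p(\Gamma)=1$.
Apply Theorem~\ref{thm:LP} and discard the quasisimple factors of small order.
This leaves a central product $\Gamma_0=ZX_1\cdots X_u$ of small index, where $Z$ is an abelian $p'$-group and each $X_j$ has large order and bounded Lie rank.
The number of $\Gamma_0$-orbits on each summand of type (I) is small.

Let $T=ZT_1\cdots T_u$, where $T_j$ is a maximal torus of $X_j$.
If $X_j$ has untwisted rank $l$ and field parameter $q_j$, then a maximal torus of its simply connected version has at least $(q_j-1)^l$ elements.
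Only $O(q_j^{l-1})$ of them lie in the kernel of a root.
Since $q_j$ is large, all but a proportion $\mu^{-\varepsilon}$ of the elements $y\in T$ satisfy $|\bfC_{\Gamma_0}(y)|=O(|T|)$, for some constant $\varepsilon>0$.

Suppose that a weight $\lambda$ of $T$ on a summand $\bbF_q^m$ has small order.
Then at least half of the elements of $\ker\lambda$ satisfy the centralizer bound.
A conjugacy class of $\Gamma_0$ meets $T$ in at most $d^d$ elements, as one sees by comparing eigenvalues.
Hence the conjugates of $\ker\lambda$ cover a proportion $\mu^{-o(1)}$ of $\Gamma_0$.
Each of their elements fixes at least $q$ vectors of $\bbF_q^m$, and $q$ is large.
By the orbit counting lemma, the number of orbits is large, a contradiction.

So each of the at most $d$ weights has order at least $\mu^{3\delta}$, for a constant $\delta>0$.
There are at most $\mu^{2\delta}$ roots of unity of order at most $\mu^\delta$.
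Therefore a random $x\in T$ is as required with probability tending to $1$.

\smallskip
\noindent\textbf{Step 2.} Choice of $g$.

Let $M_i$ be of type (II), and put $l=\lfloor m/2\rfloor-1$.
Then $E_i$ contains a subgroup $\SL_l(q)$ acting on $\bbF_q^m$ as the sum of its natural module, a Galois conjugate of the dual, and a trivial module of dimension at most $3$.
Let $e_i$ be a Singer cycle of this subgroup.
As $m\to\infty$, the number $q$ is small and $q^l$ is large.
So $|\bfC_{M_i}(e_i)|$ is small, and the eigenvalues of $e_i$ other than $1$ have large order.
Every element of $\bfC_{H_i}(E_i)\le\GL_b(q)$ has small order.
Hence any $g$ inducing the same automorphism of $E_i$ as $e_i$ has the required behaviour on $M_i$.

Among the maps $A_1\to\Inn(E_i)$, retain one for each kernel.
The group $\Gamma$ has no quotient isomorphic to an $\Inn(E_i)$, as $d$ is bounded.
So $A_1$ maps onto the direct product of $\Gamma$ and the retained groups $\Inn(E_i)$.
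Choose $g$ mapping to $x$ and to the images of the $e_i$.
This choice also works for the maps not retained.
Indeed, isomorphisms between simple classical groups of large dimension preserve the natural module up to duality and Galois conjugation.
\end{proof}

The next lemma shows that eigenvalues of large order satisfy few multiplicative relations, and deduces nilpotency from this.

\begin{lemma}\label{lem:lie}
Let $0<\eta\le1$ and $D=\lceil2(16/\eta)^2\rceil+1$.
Let $\frL=\bigoplus_j\frL_j$ be a finite graded Lie algebra over $\bbF_p$, let $t$ be a $p'$-automorphism preserving the grading, and let $\Lambda$ be its set of eigenvalues other than $1$.
Suppose that, for some $n\ge|\Lambda|$,
\begin{enumerate}
\item each member of $\Lambda$ has order at least $p^{\eta n}$, and $p^{\eta n}>D$;
\item $\dim\bfC_{\frL_j}(t)\le\eta n/(2D)$ for every $j$.
\end{enumerate}
Then the subalgebra $I$ generated by $[\frL,t]$ is an ideal, and it is nilpotent of $\eta$-bounded class.
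\end{lemma}
\begin{proof}
The subalgebra $I$ is normalized by $\bfC_{\frL}(t)$, so it is an ideal.
Extend scalars to $\overline{\bbF}_p$, and write $\frL^\lambda$ for the eigenspaces of $t$.
The Frobenius map $\lambda\mapsto\lambda^p$ permutes $\Lambda$, and its orbits have length greater than $\eta n$ by (1).

\smallskip
\noindent\textbf{Step 1.} For each $\lambda\in\Lambda$, at most $D$ elements $\nu\in\Lambda$ satisfy $\lambda\nu\in\Lambda\cup\{1\}$.

This is clear if $\eta n<8$.
Otherwise put $h=\lfloor\eta n/4\rfloor$.
Then $\Lambda$ is covered by at most $2n/h\le16/\eta$ arcs of the form $\{\alpha,\alpha^p,\dots,\alpha^{p^{h-1}}\}$.
It is enough to show that there are at most two solutions with $\nu$ and $\lambda\nu$ in prescribed arcs.
Suppose that
\[\lambda\,\alpha^{p^{a_i}}=\beta^{p^{b_i}}\quad(i=1,2,3),\qquad 0\le a_1<a_2<a_3<h,\quad 0\le b_i<h.\]
The $b_i$ are distinct.
Let $\Delta$ be the determinant with rows $(1,p^{a_i},p^{b_i})$.
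Then $\lambda^\Delta=1$ and $|\Delta|\le6p^{2h-2}<p^{\eta n}$, so $\Delta=0$.
Thus the points $(p^{a_i},p^{b_i})$ are collinear.
It follows that the sequence $b_i$ is monotone and that
\[\frac{p^{a_3}-p^{a_2}}{p^{a_2}-p^{a_1}}=\frac{p^{b_3}-p^{b_2}}{p^{b_2}-p^{b_1}}.\]
The left side has $p$-adic valuation $u=a_2-a_1>0$.
The right side has negative valuation if the $b_i$ decrease, and valuation $b_2-b_1$ otherwise.
So $b_2-b_1=u$, and the first two equations give $\lambda^{p^u}=\lambda$.
This is impossible, since $u<h$.

\smallskip
\noindent\textbf{Step 2.} $\bfC_I(t)$ is central in $I$.

We have $\bfC_I(t)=\sum_{\lambda\in\Lambda}[\frL^\lambda,\frL^{\lambda^{-1}}]$.
By (2), its part $C_j$ of degree $j$ is spanned by at most $\eta n/(2D)$ commutators $[x,y]$ with $x\in\frL^\lambda$ and $y\in\frL^{\lambda^{-1}}$.
By Step 1, each of these centralizes $\frL^\nu$ for all but at most $2D$ elements $\nu\in\Lambda$.
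Hence the set $\{\nu\in\Lambda:[C_j,\frL^\nu]\ne0\}$ has at most $\eta n$ elements.
It is a union of Frobenius orbits, because $C_j$ is defined over $\bbF_p$.
So it is empty.

\smallskip
\noindent\textbf{Step 3.} $I/\bfC_I(t)$ has $\eta$-bounded class.

By Step 1 and Theorem~\ref{thm:known}\,(1), this algebra has $D$-bounded derived length.
Let $J$ be a term of its derived series.
In $J/J''$, consider a nonzero commutator $[y,x_1,\dots,x_m]$ of eigenvectors, where $y\in J'$ has eigenvalue $\nu$.
It is symmetric in the $x_i$, so their eigenvalues take at most $D$ values.
If a value $\lambda$ occurred $D+1$ times, then the distinct elements $\nu,\nu\lambda,\dots,\nu\lambda^D$ would contradict Step 1.
Thus $m\le D^2$, and $J/J''$ has class at most $D^2+2$.
Repeated use of Theorem~\ref{thm:known}\,(2) completes the proof.
\end{proof}

We combine these lemmas by removing the largest chief factors first.

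\begin{lemma}\label{lem:scales}
Let $A$ act on a $p$-group $Q$, inducing all inner automorphisms.
Suppose that
\begin{enumerate}
\item the $A$-chief factors of $Q$ fall into $s\le k$ isomorphism classes, and each has at most $k$ nonzero orbits;
\item each elementary abelian $A$-invariant section of $Q$ has composition length at most $k$.
\end{enumerate}
Then $Q$ has an $A$-invariant subgroup $N$ of bounded derived length such that all $A$-chief factors of $Q/N$ have bounded order.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial.
If no bound exists for $s$, choose a sequence of pairs $(Q,A)$ whose $i$th term violates the conclusion with bound $i$.
Let $M$ be the direct sum of representatives of the $s$ classes.
Then $\mu=|M|\to\infty$, as we could otherwise take $N=1$.

Pass to a subsequence and choose $t$ and $\eta\le1$ as in Lemma~\ref{lem:torus}.
Let $N_1$ be generated by the $A$-conjugates of $[Q,t]$.
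The element $t$ centralizes $Q/N_1$ but not $M$, so the induction hypothesis applies to $Q/N_1$.
We obtain a contradiction by showing that the class of $N_1$ is bounded along the sequence.

Consider the Lie algebra
\[\frL=\bigoplus_{j\ge1}\frL_j,\qquad\frL_j=\gamma_j(N_1)/\gamma_j(N_1)^p\gamma_{j+1}(N_1).\]
It is generated by $\frL_1$ and has the same class as $N_1$.
Every eigenvalue of $t$ on $\frL$ occurs on $M$, and $|\bfC_{\frL_j}(t)|\le|\bfC_M(t)|^k=\mu^{o(1)}$ by (2).
So Lemma~\ref{lem:lie} eventually applies with $n=\dim M$.
It gives an ideal $I\supseteq[\frL_1,t]$ of $\eta$-bounded class.

Since $[Q,t]=[Q,t,t]$, the conjugates of $[\frL_1,t]$ span $\frL_1$.
Hence every nonzero vector of the dual module $\frL_1^*$ is moved by a conjugate of $t$, and its $A$-orbit has length at least $\mu^\eta$.
Let $Y=\bfC_{\frL_1^*}(t)$, the annihilator of $[\frL_1,t]$.
For a random $a\in A$, the expected number of nonzero vectors in $Y\cap Y^a$ is at most $|Y|^2\mu^{-\eta}$, which is eventually less than $1$.
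So $Y\cap Y^a=0$ for some $a$.
Then $\frL_1\subseteq I+I^a$, and $\frL=I+I^a$ has $\eta$-bounded class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgroup}]
Put $A=\Aut(P)$.
We first show that $Q$ is $p$-central.
The elements of order dividing $\bfp$ in the abelian group $\gamma_{2k+1}(P)\cap\bfZ_{2k+1}(P)$ form a characteristic subgroup with at most $2k$ $A$-chief factors.
Hence they lie in $\bfZ_{2k}(P)$.

Choose $B$ as in Theorem~\ref{thm:known}\,(3), and let $B_1=[B,P,\dots,P]$ with $2k$ copies of $P$.
Then $B_1\cap\bfZ_{2k+1}(P)\le\bfZ_{2k}(P)$.
As $B_1$ is normal, this forces $B_1\le\bfZ_{2k}(P)$.
So $B\le\bfZ_{4k}(P)$, and $Q$ centralizes $B$.
Every element of $Q$ of order dividing $\bfp$ therefore lies in $B$, and is central in $Q$.

By Lemma~\ref{lem:central}, each $A$-chief factor of $Q$ occurs in $\Omega_1(Q)$.
By~\eqref{eq:layers}, $H/\Phi(H)$ has composition length at most $k$ for each $A$-invariant $H\le Q$.
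So Lemma~\ref{lem:scales} applies and gives a subgroup $N$.
If $N\ne Q$, then $p$ is bounded, because the chief factors of $Q/N$ have bounded order.

Finally, let $N\le H\le Q$.
The number of generators of $H/N$ is at most the sum of the dimensions of the spaces~\eqref{eq:layers}.
The decreasing sequence of submodules $W_i(N)$ is constant on each of at most $k+1$ intervals.
On an interval starting at $i$, the sum telescopes to at most $\dim W_i(Q)/W_i(N)$.
This quotient is isomorphic to $\Omega_i(Q)N/\Omega_{i-1}(Q)N$, so it has at most $k$ composition factors, each of bounded order.
Thus $Q/N$ has bounded rank.
\end{proof}

\begin{example}\label{ex}
(1) For $e\ge3$, the kernel of $\SL_2(\bbZ/2^e)\to\SL_2(\bbZ/4)$ has seven involutions.
Its derived length tends to infinity with $e$.

(2) Let $f=2^a-1$, and let $\mathcal O$ be the Galois ring of characteristic $2^e$ with residue field $\bbF_{2^f}$ and Frobenius automorphism $\phi$.
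By the normal basis theorem, $\mathcal O$ has a $\phi$-invariant additive direct summand $U\cong(\bbZ/2^e)^a$ whose involutions are permuted transitively by $\langle\phi\rangle$.
Form $P=\mathcal O{:}U$, where $u\in U$ acts as multiplication by $\exp(4u)$.
The involutions of $P$ are the nonzero pairs $(x,u)$ with $2x=2u=0$.
They form three orbits under $\mathcal O^\times{:}\langle\phi\rangle$.

If $R\trianglelefteqslant P$ and $P/R$ has rank less than $a$, then $R$ contains an element $(x,u)$ with $u\notin2U$.
Then $u$ is a unit, so $\gamma_j(R)\supseteq4^j\mathcal O$ for all $j$.
Hence $R$ has class at least $e/2-1$.
Both $a$ and $e$ may be arbitrarily large.
\end{example}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:sylow} and~\ref{thm:AT}}\

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pre}, $k_p(P)\le k_p(\overline G)\le k$.
Part (2) follows from Theorem~\ref{thm:reduction}.
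For part (1), take $N\le Q$ from Theorem~\ref{thm:pgroup}.
If $N=Q$, then $P$ has bounded derived length.
Otherwise $p$ is bounded, and the characteristic subgroup $\bfC_P(Q/N)$ is as required by Lemma~\ref{lem:swap}.
\end{proof}

An element of order $p$ in a composition factor need not lift to an element of order $p$ in $G$.
To bound the Lie ranks, we find many elements which do lift, by applying Lemma~\ref{lem:aut} a second time inside a Sylow normalizer.

\begin{proof}[Proof of Theorem~\ref{thm:sylow}]
We may assume that $\bfO_{p'}(G)=1$. Put $P=\bfO_p(G)$.
For part (1), suppose that a composition factor $S$ is alternating of degree $\nu$, or classical with natural module $V$ of dimension $\nu$, where $\nu$ is sufficiently large in terms of $k$ and $p$.
We use the following fact about $\rmA_m$ and its double cover, for $m\ge8$:
\begin{equation}\label{eq:lift}
\text{a product of $4j$ disjoint $p$-cycles lifts to an element of order $p$.}
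\end{equation}

If $S$ is alternating, then $S=L/\bfZ(L)$ for a component $L$, by Theorem~\ref{thm:reduction}\,(3).
An automorphism of $G$ mapping a noncentral element of $L$ into $L$ normalizes $L$, and so preserves cycle types.
Now~\eqref{eq:lift} gives $\lfloor\nu/4p\rfloor\le k$, a contradiction.
So $S$ is classical, with field parameter $q$ say.

\smallskip
\noindent\textbf{Step 1.} $S$ is the simple quotient of a component $X/P$ of $G/P$.

The elements of $G/P$ which centralize $\rmE(G/P)$ and all chief factors in $\rmF(G/P)$ form a solvable normal subgroup.
By Theorem~\ref{thm:reduction}, these chief factors have bounded rank, and $G/P$ has boundedly many components.
So each nonabelian composition factor outside $\rmE(G/P)$ is a section of a linear group of bounded dimension.
By Zassenhaus' theorem, its solvable subgroups have bounded derived length.
This fails for $S$, which involves a large alternating group.

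\smallskip
\noindent\textbf{Step 2.} A Sylow normalizer in $S$.

Choose an odd $e$ with $\sqrt\nu<e\le\sqrt\nu+2$, and a primitive prime divisor $r$ of $q^{2e}-1$.
Then $r>2e$, so $r\ne p$.
By the description of Sylow subgroups of classical groups~\cite{We}, there is a decomposition
\[V=V_0\oplus V_1\oplus\dots\oplus V_m,\qquad \nu/(2e)-2\le m<r,\]
with the following properties.
The spaces $V_1,\dots,V_m$ are isometric, of dimension $e$ in the unitary case and $2e$ otherwise.
A Sylow $r$-subgroup is a product of $m$ cyclic groups, the $i$th acting irreducibly on $V_i$ and trivially on the other summands.

The normalizer of this Sylow subgroup contains a subgroup $\rmA_m$ which permutes matching bases of $V_1,\dots,V_m$ and centralizes $V_0$.
The kernel of the normalizer on $V_0$ has $\rmA_m$ as its only nonabelian composition factor.
Let $S_1$ be the image of this kernel in $S$.

\smallskip
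\noindent\textbf{Step 3.} The subgroup $\rmA_m$ lifts to a quasisimple subgroup of $X$.

Let $R$ be a corresponding Sylow $r$-subgroup of $X$, and put $P_0=\bfC_P(R)$.
The stabilizer $A$ of $X$ in $\Aut(G)$ has bounded index.
Suppose that $x,x^a\in P_0$ with $a\in A$.
Then $R$ and $R^a$ are Sylow subgroups of $\bfC_X(x^a)$, so $x$ and $x^a$ are fused by $\bfN_A(R)$.
Thus $\bfN_A(R)$ has boundedly many orbits on the elements of order $p$ in $P_0$.
By Lemma~\ref{lem:aut}, the group it induces on $P_0$ has no composition factor $\rmA_m$.

By the Frattini argument, $\bfN_X(R)$ maps onto the Sylow normalizer in $S$, with solvable kernel.
The preimage of $S_1$ in $\bfN_X(R)$ induces a subnormal subgroup of $\bfN_A(R)$, so it acts on $P_0$ as a solvable group.
Let $L$ be the last term of the derived series of the preimage of $\rmA_m$ in $\bfN_X(R)$.
Then $L$ centralizes $P_0=P\cap\bfN_X(R)$.
So $L\cap P$ is central in $L$, and $L/(L\cap P)$ is a central extension of $\rmA_m$.
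As $L$ is perfect, it is quasisimple.

\smallskip
For $1\le j\le m/(8p)$, we now obtain from~\eqref{eq:lift} an element of order $p$ in $L$.
Its image in $S$ is represented by a map whose largest eigenspace has codimension $4j(p-1)\dim V_1$.
This codimension is invariant under $\Aut(S)$, and an automorphism of $G$ fusing two of these elements must stabilize $X$.
Hence $\lfloor m/8p\rfloor\le k$, a contradiction.
This proves (1).

By (1), the Sylow $p$-subgroups of the composition factors of $G$ have $(k,p)$-bounded derived length.
By Theorem~\ref{thm:reduction}\,(1), so does a Sylow $p$-subgroup of $G/P$.
Part (2) follows from Lemma~\ref{lem:swap}, applied to a Sylow $p$-subgroup of $G$ and the subgroups $N\le Q\le P$ of Theorem~\ref{thm:pgroup}.
\end{proof}

It remains to prove the application.

\begin{proof}[Proof of Theorem~\ref{thm:AT}]
Since $\rmF(G)=\bigcap_p\bfO_{p',p}(G)$, Theorem~\ref{thm:main}\,(2) bounds the derived length of the radical modulo $\rmF(G)$.
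So it suffices to treat $P=\bfO_p(G)$.
Take $N\le Q$ from Theorem~\ref{thm:pgroup}, and put $U=Q/N$.
We must bound the derived length of $U$.
We may assume that $U\ne1$, so that $p$ and the rank $r$ of $U$ are bounded.

The units modulo $|P|$ permute the at most $k$ fusion classes of elements of $P$ of a given order.
Hence every $x\in P$ is fused to $x^u$, where $u=(1+p)^{k!}$.
The same then holds in $U$.
Put $m=\prod_{0\le i<j\le r}(u^j-u^i)$.
By~\cite[Theorems~2.7 and~2.13]{DDMS}, $U$ has a characteristic subgroup $U_1$ of bounded index consisting of $m$th powers.

Let $B$ be a homocyclic characteristic section of $U$, of rank $r'\le r$, and regard $x\in U$ as a matrix acting on $B$.
The matrices $x,x^u,\dots,x^{u^r}$ are conjugate, so they are roots of one monic polynomial of degree $r$.
They commute, and hence their Vandermonde determinant vanishes:
\[\prod_{0\le i<j\le r}\bigl(x^{u^j}-x^{u^i}\bigr)=0.\]
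Thus $(x^m-1)^{r^2}=0$.
So $(y-1)^{r^2}=0$ on $B$ for every $y\in U_1$.

Consider $r$ generic invertible $r'\times r'$ matrices $y_1,\dots,y_r$ over the commutative ring defined by the relations $(w-1)^{r^2}=0$, for all group words $w$ in the $y_i$.
By Kolchin's theorem, the entries of the products $(y_{i_1}-1)\cdots(y_{i_r}-1)$ lie in every prime ideal.
They are finite in number, so they generate a nilpotent ideal.
Specializing the $y_i$ to generators of $U_1$, we see that $U_1$ centralizes the factors of a series of $B$ of bounded length.

Every abelian characteristic subgroup of $U_1$ has a characteristic series with at most $r$ homocyclic factors.
So all these subgroups lie in $\bfZ_h(U_1)$ for some bounded $h$.
This applies to $\gamma_{h+1}(U_1)\cap\bfZ_{h+1}(U_1)$, and it follows that $\gamma_{h+1}(U_1)\le\bfZ_h(U_1)$.
Therefore $U_1$ has class at most $2h$, and $U$ has bounded derived length.
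\end{proof}

\end{document}
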